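\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\VC{\mathrm{VC}}
\def\e{\epsilon}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\title[Subsets of $\F_p^n$ of bounded $\VC_2$-dimension]
{On the complexity of subsets of $\F_p^n$ of bounded $\VC_2$-dimension: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

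\begin{abstract}
Sheats and Terry, building on work of Terry and Wolf, proved that a subset of $\F_p^n$ of $\VC_2$-dimension at most $k$ is $\delta$-close to a union of atoms of a high rank quadratic factor. Their factor has quadratic complexity at most $\log_p(\delta^{-k-o(1)})$. Its linear complexity is at most triple exponential for linear rank functions, and quadruple exponential for polynomial ones. We give a short proof of this theorem, including the bound on the quadratic complexity. The two bounds on the linear complexity become a polynomial and a single exponential, respectively.

We quote only the global $U^3$ inverse theorem and the Sauer--Shelah lemma. The main idea is to start from a weak regularity decomposition, with no condition on its rank, and to shift its labels at random in the directions that annihilate all of its low rank forms. These shifts barely change the density of the forbidden configuration, and this forces the decomposition to be nearly invariant under a large subspace of them.
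\end{abstract}

\maketitle

\section{Introduction}

Regularity lemmas have very poor bounds in general, and much better ones for objects that omit a fixed configuration. This paper concerns one such improvement, in quadratic Fourier analysis. We first recall the results leading up to it.

\subsection{Arithmetic regularity}
Green's arithmetic regularity lemma \cite{Green.2005} provides, for each $A\subseteq \F_p^n$, a subspace on most of whose cosets $A$ is Fourier uniform. The index may have to be of tower type. Terry and Wolf \cite{TW.stable} obtained far better bounds for stable sets. Alon, Fox, and Zhao \cite{AFZ} then showed that a set of VC-dimension at most $k$ is $\delta$-close to a union of cosets of a subspace of index at most $\delta^{-k-o(1)}$ (see also \cite{Sisask,CPT}). Their method is to show that many translations nearly fix $A$, and then to pass from this approximate stabilizer to a subspace.

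\subsection{Hypergraph regularity}
For graphs of bounded VC-dimension, efficient regularity lemmas are due to Alon, Fischer, and Newman \cite{AFN} and to Lov\'asz and Szegedy \cite{LS}. The corresponding restriction on $3$-uniform hypergraphs is bounded $\VC_2$-dimension (see \cite{CT}). Under this restriction, Gishboliner, Shapira, and Wigderson \cite{GSW} lowered the bound in the hypergraph regularity lemma, with a polynomial error function, from wowzer type to a double tower. Their main tool is a ``cylinder'' regularity lemma.

\subsection{Quadratic arithmetic regularity and main results}
Terry and Wolf \cite{TW.structure} proved that a subset of $\F_p^n$ of bounded $\VC_2$-dimension is close to a union of atoms of a high rank quadratic factor (see Section \ref{sec:prelim} for definitions). Their bounds on the linear complexity $\ell$ and the quadratic complexity $q$ were of tower type. In \cite{TW.quadratic} they made $q$ logarithmic. Sheats and Terry then reduced $\ell$ to a tower of bounded height.

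\begin{theorem}[Theorem 1.3 in \cite{ST}]\label{thm:ST}
Fix an odd prime $p$, an integer $k\geq 1$, and a polynomial growth function $\rho$. Let $\delta>0$ be small enough in terms of $p,k,\rho$, and let $n$ be large enough in terms of $p,k,\rho,\delta$. Then each $A\subseteq G=\F_p^n$ with $\VC_2(A)\leq k$ admits a quadratic factor $\calB$, of complexity $(\ell,q)$ and rank at least $\rho(\ell+q)$, with these properties:
\begin{enumerate}
\item $\ell\leq \exp_p\exp_p\exp_p\exp_p\big(O_{k,p,\rho}(\delta^{-O_{k,p}(1)})\big)$, with one exponential fewer if $\rho$ has degree $1$;
\item $q\leq \log_p(\delta^{-k-o(1)})$;
\item $|A\Delta Y|\leq \delta|G|$ for some union $Y$ of atoms of $\calB$.
\end{enumerate}
\end{theorem}

The proof in \cite{ST}, which is the only one we know of, follows the plan of \cite{GSW}. It derives a cylinder regularity lemma from Prendiville's inverse theorem on quadratic level sets \cite{P}, tracking the complexity through interleaved additions and deletions of matrices. It then compares two local $U^3$ norms, so as to apply the local counting lemma of \cite{TW.structure}. Finally, it imports (2) from \cite{TW.quadratic}, which in turn adapts the packing and sumset arguments of \cite{AFZ}.

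We prove all of Theorem \ref{thm:ST} without any of these results. Our argument also gives better bounds.

\begin{theorem}\label{thm:main}
Theorem \ref{thm:ST} holds with (1) and (2) replaced by
\begin{enumerate}
\item[$(1')$] $\ell\leq \delta^{-O_{k,p,\rho}(1)}$ if $\rho$ has degree $1$, and $\ell\leq \exp_p(\delta^{-O_{k,p,\rho}(1)})$ in general;
\item[$(2')$] $p^q=O_{k,p}\big(\delta^{-k}\log^{2k}(1/\delta)\big)$.
\end{enumerate}
\end{theorem}

Clearly $(2')$ implies (2). Also $(1')$ implies (1), since $\delta^{-c}\leq \exp_p(c\delta^{-1})$ for $c>0$. The proof has four steps.

\vspace{2mm}
\noindent{\bf Step 1:} Approximate $1_A$ in the global $U^3$ norm by $F\circ\Psi$, where $\Psi:G\to\F_p^t$ is a tuple of quadratic polynomials and $F:\F_p^t\to[0,1]$. The configuration that $A$ omits then has small density in $F\circ \Psi$. We ask nothing of the rank of $\Psi$.

\vspace{2mm}
\noindent{\bf Step 2:} Let $H\leq \F_p^t$ be the annihilator of all $\xi$ for which $\xi\cdot\Psi$ has low rank. Show that the density stays small when the values of $\Psi$ are shifted by suitable random elements of $H$.

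\vspace{2mm}
\noindent{\bf Step 3:} Deduce, from Jensen's inequality and the Sauer--Shelah lemma, that $F$ is nearly $\{0,1\}$-valued and is nearly fixed by many elements of $H$.

\vspace{2mm}
\noindent{\bf Step 4:} Find a subspace $W\leq H$ of index at most $\delta^{-k-o(1)}$ under which $F$ is nearly invariant. The value of $\Psi$ modulo $H$ is determined by polynomially many linear forms, and its value modulo $W$ requires only $\log_p[H:W]$ quadratic forms in addition.

\vspace{2mm}
We make the factor high rank just once, at the very end. By then there are only $O_k(\log(1/\delta))$ quadratic forms, so this costs little.

The two results we use without proof are the Sauer--Shelah lemma and the global $U^3$ inverse theorem. We quote the latter in the polynomial form of Gowers, Green, Manners, and Tao \cite{GGMT}, as do Sheats and Terry. For Theorem \ref{thm:ST} itself, the original bounds of Green and Tao \cite{GT} are enough, so the polynomial Freiman--Ruzsa theorem can be avoided too (see Remark \ref{rem:GT}).

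Several ingredients come from earlier work. The energy increment in Step 1 and the final rank reduction are standard arguments of Green and Tao (see \cite{Green.2007}). Transferring a forbidden configuration to an averaged, $[0,1]$-valued object is in the spirit of \cite{LS}. Terry and Wolf \cite{TW.quadratic} discovered that a bound on $\VC_2$-dimension becomes, on the label space of a high rank factor, a bound on VC-dimension relative to a subspace, to which the stabilizer method of \cite{AFZ} applies. Steps 3 and 4 follow their idea. Our contribution is to carry it out by averaging, for a weak decomposition of arbitrary rank. The sampling in Step 3 is a variant of Dudley's packing argument \cite{Dudley}. Step 4 combines a routine density increment with Fourier analysis, which Sisask \cite{Sisask} also used to turn almost-periods into a subspace.

We prove no lower bounds, and we do not know whether the exponential in $(1')$ is needed when $\rho$ has degree greater than $1$.

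\subsection{Notation}
Throughout, $p$ is an odd prime, $G=\F_p^n$, and $\omega=e^{2\pi i/p}$. We write $[m]=\{1,\ldots,m\}$ and $\exp_p(x)=p^x$, and $\log$ is the natural logarithm. Unless another distribution is indicated, the variables in an average $\E$ are independent and uniform. Subscripts on $O(\cdot)$ list the parameters on which the implied constant depends. For a $[0,1]$-valued function $f$, we put $f^{(1)}=f$ and $f^{(0)}=1-f$.

As in \cite{ST}, a \emph{growth function} is an increasing map $\rho:\R\to\R^{\geq 0}$. It is \emph{polynomial} if $\rho(x)\leq Cx^d$ on $[1,\infty)$ for some $C>0$ and some integer $d\geq 1$, and the least such $d$ is its \emph{degree}.

\subsection{Outline}
Section \ref{sec:prelim} contains the definitions and standard lemmas, including those that make up Step 1. Sections \ref{sec:shift}, \ref{sec:stab}, and \ref{sec:subspace} carry out Steps 2, 3, and 4. In Section \ref{sec:sumup} we choose the parameters and prove Theorem \ref{thm:main}.

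\section{Preliminaries}\label{sec:prelim}

The material in this section is standard. We include the short proofs of the lemmas in order to keep the paper self-contained.

\subsection{$\VC_2$-dimension}
We start with the forbidden configuration.

\begin{definition}[$\VC_2$-dimension]
The \emph{$\VC_2$-dimension} $\VC_2(A)$ of $A\subseteq G$ is the largest $r\geq 1$ for which there are elements $a_1,\ldots,a_r$, $b_1,\ldots,b_r$, and $c_S$ ($S\in\{0,1\}^{r\times r}$) of $G$ satisfying $1_A(a_i+b_j+c_S)=S_{ij}$ for all $i,j,S$. It is $0$ if there is no such $r$.
\end{definition}

For the rest of the paper, fix $k\geq 1$ and set
$$
K=k+1,\qquad \calS=\{0,1\}^{K\times K},\qquad N=K^2|\calS|.
$$
For $f:G\to[0,1]$, we measure the density of the configuration by
$$
\Lambda(f)=\E_{a,b\in G^K}\E_{c\in G^{\calS}}\prod_{i,j\in[K]}\prod_{S\in\calS}f^{(S_{ij})}(a_i+b_j+c_S).
$$
This is an instance of the $\mathrm{IP}_2$-operator of \cite{TW.structure}. The product has $N$ factors, and $\VC_2(A)\leq k$ implies $\Lambda(1_A)=0$. The one fact we need from VC theory is the following.

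\begin{theorem}[Sauer--Shelah lemma \cite{Sauer,Shelah}]\label{thm:sauer}
Let $\calT\subseteq\{0,1\}^m$. Suppose that for each $J\subseteq[m]$ of size $k+1$, some element of $\{0,1\}^J$ is not the restriction of any member of $\calT$. Then $|\calT|\leq\sum_{i=0}^k\binom{m}{i}\leq(m+1)^k$.
\end{theorem}

\subsection{Linear and quadratic factors}
Our conventions agree with those of \cite{ST}.

\begin{definition}[Quadratic factors]
A \emph{quadratic factor of complexity $(\ell,q)$} is a pair $\calB=(\calL,\calQ)$, where $\calL$ consists of $\ell$ linearly independent vectors in $G$ and $\calQ$ consists of $q$ distinct symmetric $n\times n$ matrices over $\F_p$. Its \emph{atoms} are the joint level sets of the functions $r\cdot x$ ($r\in\calL$) and $x^TMx$ ($M\in\calQ$). Its \emph{rank} is the least rank of a nontrivial linear combination of the matrices in $\calQ$, and is $n$ if $q=0$. A factor \emph{refines} $\calB$ if each of its atoms lies in an atom of $\calB$.
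\end{definition}

A quadratic form of low rank can be traded for a few linear forms.

\begin{observation}\label{ob:rows}
If $U$ is a symmetric matrix whose rows lie in $\Span(\calL)$, then $x^TUx$ is constant on each atom of $(\calL,\calQ)$.
\end{observation}
\begin{proof}
If $x$ and $y$ lie in one atom then $Ux=Uy$, so $x^TUx=x^TUy=y^TUx=y^TUy$.
\end{proof}

Repeating this trade gives the usual rank reduction (compare \cite[Lemma 3.11]{Green.2007}).

\begin{lemma}[Rank reduction]\label{lem:rank}
Let $\rho$ be a growth function with $\rho(x)\leq Cx^d$ for $x\geq 1$, and let $\calB_0$ be a quadratic factor of complexity $(\ell_0,q_0)$. Put
$$
s=\begin{cases}(C+1)^{q_0}(\ell_0+q_0)&\text{if }d=1,\\
\big((C+1)(\ell_0+q_0)\big)^{d^{q_0}}&\text{if }d\geq 2.\end{cases}
$$
If $n\geq\rho(s)$, then $\calB_0$ is refined by a factor of complexity $(\ell,q)$ and rank at least $\rho(\ell+q)$, where $q\leq q_0$ and $\ell+q\leq s$.
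\end{lemma}
\begin{proof}
Start with $\calB_0$. Suppose the current factor $(\calL,\calQ)$ has $|\calL|+|\calQ|=x$, and that some nontrivial combination $U$ of $\calQ$ has rank less than $\rho(x)$. Extend $\calL$ by at most $\rk(U)$ vectors so that its span contains the rows of $U$, and remove from $\calQ$ a matrix whose coefficient in $U$ is nonzero. By Observation \ref{ob:rows}, the new factor refines the old one.

This can happen at most $q_0$ times. Each time, $x$ is replaced by at most $(C+1)x^d$. In particular, if $d\geq 2$ then $y=(C+1)x$ is replaced by at most $y^d$. So the final factor has $\ell+q\leq s$. Its rank is at least $\rho(\ell+q)$, by the stopping rule if $q\geq 1$, and because $n\geq\rho(s)$ if $q=0$.
\end{proof}

\subsection{The global $U^3$ norm}
The normalized $U^3$ norm of $g:G\to\R$ is given by
$$
\|g\|_{U^3}^8=\E_{a,b,c\in G^2}\prod_{i,j,l\in[2]}g(a_i+b_j+c_l).
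$$
For any $g_1,g_2,g_3:G^2\to[-1,1]$, three applications of the Cauchy--Schwarz inequality, each removing one $g_i$ and doubling the variable it omits, give the familiar bound
\begin{equation}\label{eq:gcs}
\big|\E_{a,b,c\in G}\,g(a+b+c)g_1(b,c)g_2(a,c)g_3(a,b)\big|\leq\|g\|_{U^3}.
\end{equation}

\begin{lemma}[Counting]\label{lem:count}
If $\VC_2(A)\leq k$ and $f:G\to[0,1]$, then $\Lambda(f)\leq N\|1_A-f\|_{U^3}$.
\end{lemma}
\begin{proof}
Replace $f$ by $1_A$ in one factor at a time. This writes $\Lambda(f)=\Lambda(f)-\Lambda(1_A)$ as a sum of $N$ averages. Each has one factor $\pm(1_A-f)(a_i+b_j+c_S)$, and each of its other factors takes values in $[0,1]$ and omits at least one of $a_i,b_j,c_S$. Fix all variables except these three, and apply \eqref{eq:gcs}.
\end{proof}

A \emph{quadratic polynomial} is a function $\psi(x)=x^TMx+r\cdot x+c$ from $G$ to $\F_p$, with $M$ symmetric.

\begin{theorem}[Inverse theorem, Corollary 1.2 in \cite{GGMT}]\label{thm:inverse}
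There is $C_0=C_0(p)$ with the following property. If $0<\eta\leq 1/2$ and $g:G\to[-1,1]$ has $\|g\|_{U^3}\geq\eta$, then $|\E_{x\in G}\,g(x)\omega^{\psi(x)}|\geq\eta^{C_0}$ for some quadratic polynomial $\psi$.
\end{theorem}

For a map $\Psi$ defined on $G$, let $\E(1_A|\Psi)$ be the function whose value at $x$ is the density of $A$ on the fibre of $\Psi$ through $x$.

\begin{lemma}[Weak regularity]\label{lem:weak}
For $A\subseteq G$ and $0<\eta\leq 1/2$, there is a tuple $\Psi=(\psi_1,\ldots,\psi_t)$ of quadratic polynomials with $0\leq t\leq\eta^{-2C_0}$ and $\|1_A-\E(1_A|\Psi)\|_{U^3}\leq\eta$.
\end{lemma}
\begin{proof}
Start with the empty tuple. If $f=\E(1_A|\Psi)$ has $\|1_A-f\|_{U^3}>\eta$, append to $\Psi$ the polynomial $\psi$ that Theorem \ref{thm:inverse} gives for $1_A-f$. The new conditional expectation $f'$ satisfies
$$
\E (f')^2-\E f^2=\E(f'-f)^2\geq|\E(f'-f)\omega^{\psi}|^2=|\E(1_A-f)\omega^{\psi}|^2\geq\eta^{2C_0}.
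$$
As $\E f^2$ stays in $[0,1]$, there are at most $\eta^{-2C_0}$ such steps.
\end{proof}

\section{Random shifts of labels}\label{sec:shift}

Here we find directions in which the values of a tuple of quadratic polynomials can be moved with almost no effect on averages such as $\Lambda$. In Sections \ref{sec:shift}--\ref{sec:subspace}, fix an integer $R\geq 1$ and an arbitrary tuple $\Psi=(\psi_1,\ldots,\psi_t)$, where $\psi_i(x)=x^TM_ix+r_i\cdot x+\psi_i(0)$. We call $\Gamma=\F_p^t$ the \emph{label space}, and for $\xi\in\Gamma$ we write $M_\xi=\sum_i\xi_iM_i$.

\begin{definition}[The space of shifts]\label{def:H}
Define subspaces of $\Gamma$ by
$$
Z=\Span\{\xi\in\Gamma:\rk(M_\xi)<R\}\qquad\text{and}\qquad H=Z^{\perp}.
$$
Let $\mu$ be the distribution on $\Gamma$ of $\Psi(x)+h$, where $x\in G$ and $h\in H$ are independent and uniform.
\end{definition}

Thus $\mu$ is invariant under translation by $H$, and $\rk(M_\xi)\geq R$ whenever $\xi\notin H^\perp=Z$.

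\begin{lemma}[Shifting]\label{lem:shift}
Let $I,J,X$ be nonempty finite sets, and let $\Omega=I\times J\times X$. For $i\in I$, $j\in J$, and $S\in X$, choose $a_i,b_j,c_S\in G$ and $u_{iS},v_{jS}\in H$, all independently and uniformly. For $\tau=(i,j,S)\in\Omega$, put $x_\tau=a_i+b_j+c_S$ and $h_\tau=u_{iS}+v_{jS}$. Then for any functions $\Phi_\tau:\Gamma\to[0,1]$,
$$
\Big|\E\prod_{\tau\in\Omega}\Phi_\tau(\Psi(x_\tau))-\E\prod_{\tau\in\Omega}\Phi_\tau(\Psi(x_\tau)+h_\tau)\Big|\leq p^{t|\Omega|-R/2}.
$$
\end{lemma}
\begin{proof}
Each $\Phi_\tau$ is a combination of the $p^t$ characters of $\Gamma$, with coefficients of modulus at most $1$. So it is enough to bound the difference by $p^{-R/2}$ when each $\Phi_\tau$ is replaced by a character $z\mapsto\omega^{\xi_\tau\cdot z}$. In that case, consider the sums
$$
\sum_{j\in J}\xi_{(i,j,S)}\quad(i\in I,\ S\in X)\qquad\text{and}\qquad\sum_{i\in I}\xi_{(i,j,S)}\quad(j\in J,\ S\in X),
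$$
which are the coefficients of $u_{iS}$ and $v_{jS}$ in $\sum_\tau\xi_\tau\cdot h_\tau$. If they all lie in $Z$, then the two averages are equal.

Otherwise the second average is $0$, and we must bound the first. By symmetry, assume that $\xi=\sum_j\xi_{(i,j,S)}\notin Z$ for some $i$ and $S$. Fix all variables except $a=a_i$ and $c=c_S$. The only $x_\tau$ involving both $a$ and $c$ are the $x_{(i,j,S)}$ with $j\in J$. Hence the first product has the form $\alpha(a)\gamma(c)\omega^{2a^TM_\xi c}$, where $|\alpha|=|\gamma|=1$. By Cauchy--Schwarz, and because $p$ is odd,
$$
\big|\E_{a,c}\,\alpha(a)\gamma(c)\omega^{2a^TM_\xi c}\big|^2
\leq\E_a\big|\E_c\,\gamma(c)\omega^{2a^TM_\xi c}\big|^2
\leq\mathbb{P}_{c,c'}(M_\xi c=M_\xi c')\leq p^{-R}.
$$
(This estimate is often called Lindsey's lemma.) Averaging over the fixed variables completes the proof.
\end{proof}

When $I$, $J$, and $X$ are singletons, the lemma says that every $\Phi:\Gamma\to[0,1]$ satisfies
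\begin{equation}\label{eq:single}
\big|\E_{x\in G}\Phi(\Psi(x))-\E_\mu\Phi\big|\leq p^{t-R/2}.
\end{equation}

\section{Finding a large stabilizer}\label{sec:stab}

In this section and the next, fix a function $F:\Gamma\to[0,1]$. We show that if $\Lambda(F\circ\Psi)$ is small, then $F$ is nearly fixed by many elements of $H$. We begin with a weighted notion of a tuple being shattered by the $H$-translates of $F$.

\begin{definition}[Weighted shattering]
For $m\geq 1$, $z\in\Gamma^m$, and $T\in\{0,1\}^m$, let
$$
\nu_z(T)=\E_{h\in H}\prod_{j=1}^mF^{(T_j)}(z_j+h)\qquad\text{and}\qquad\sigma(z)=\min_{T\in\{0,1\}^m}\nu_z(T).
$$
\end{definition}

Since $F^{(0)}+F^{(1)}=1$, each $\nu_z$ is a probability distribution on $\{0,1\}^m$, and its marginal on a set $J$ of coordinates is $\nu_{z|_J}$. The next lemma bounds the average of $\sigma$ over $K$-tuples. It works because Lemma \ref{lem:shift} gives each row of each matrix $S\in\calS$ a shift of its own.

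\begin{lemma}\label{lem:shatter}
We have $\big(\E_{z\sim\mu^K}\sigma(z)\big)^N\leq\Lambda(F\circ\Psi)+p^{tN-R/2}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:shift} with $I=J=[K]$ and $X=\calS$, the right side is at least
$$
\Lambda^*=\E\prod_{i,j,S}F^{(S_{ij})}\big(\Psi(a_i+b_j+c_S)+u_{iS}+v_{jS}\big).
$$
Given $b\in G^K$, $c\in G$, and $v\in H^K$, write $z(y)=\big(\Psi(y+b_j+c)+v_j\big)_{j\in[K]}$ for $y\in G$. Once $a$ and $b$ are fixed, the factors of $\Lambda^*$ belonging to different $S$ are independent. Averaging over each $u_{iS}$, and writing $S_i$ for the $i$th row of $S$, we obtain
\begin{align*}
\Lambda^*=\E_{a,b}\prod_{S\in\calS}\E_{c,v}\prod_{i=1}^K\nu_{z(a_i)}(S_i)
&\geq\E_{a,b}\Big(\E_{c,v}\prod_{i=1}^K\sigma(z(a_i))\Big)^{|\calS|}\\
&\geq\Big(\E_{b,c,v}\big(\E_y\,\sigma(z(y))\big)^K\Big)^{|\calS|}
\geq\big(\E_{b,c,v,y}\,\sigma(z(y))\big)^{K|\calS|},
\end{align*}
where the last two steps use Jensen's inequality. In the final average, the points $y+b_j+c$ are independent and uniform in $G$, so $z(y)$ has distribution $\mu^K$. The lemma follows, as $0\leq\sigma\leq1$ and $K|\calS|\leq N$.
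\end{proof}

We measure the effect of a translation $h\in H$ by
$$
D(h)=\E_{z\sim\mu}\big[F(z)(1-F(z+h))+(1-F(z))F(z+h)\big]\in[0,1].
$$
Since $\mu$ is $H$-invariant, this can be rewritten as
\begin{equation}\label{eq:D}
D(h)=2\,\E_\mu F(1-F)+\E_{z\sim\mu}\big(F(z)-F(z+h)\big)^2.
\end{equation}
So a small value of $D(h)$ says both that $F$ is nearly $\{0,1\}$-valued and that $h$ nearly fixes $F$. We find many such $h$ by computing the collision probability of $\nu_z$ in two ways.

\begin{lemma}\label{lem:stab}
Let $m\geq K$ be an integer, and put $\lambda=\log(8(m+1)^k)$. If $\E_{z\sim\mu^K}\sigma(z)\leq 1/(2m^K)$, then $D(h)\leq\lambda/m$ for at least $e^{-\lambda}|H|$ elements $h\in H$.
\end{lemma}
\begin{proof}
Let $z\in\Gamma^m$. For each $J\subseteq[m]$ of size $K$, choose an element of $\{0,1\}^J$ of least $\nu_{z|_J}$-probability, and discard all $T\in\{0,1\}^m$ that extend it. The remaining set $\calT_z$ has at most $(m+1)^k$ elements by Theorem \ref{thm:sauer}, and $\nu_z(\calT_z)\geq1-\sum_J\sigma(z|_J)$. There are at most $m^K$ sets $J$, so $\E_{z\sim\mu^m}\nu_z(\calT_z)\geq1/2$. By Cauchy--Schwarz,
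$$
\E_{z\sim\mu^m}\sum_T\nu_z(T)^2\geq\frac{\big(\E_{z\sim\mu^m}\nu_z(\calT_z)\big)^2}{(m+1)^k}\geq\frac{1}{4(m+1)^k}=2e^{-\lambda}.
$$
On the other hand, the $z_j$ are independent and $\mu$ is $H$-invariant, so
$$
\E_{z\sim\mu^m}\sum_T\nu_z(T)^2
=\E_{h,h'\in H}\Big(\E_{w\sim\mu}\sum_{i=0}^1F^{(i)}(w+h)F^{(i)}(w+h')\Big)^m
=\E_{h\in H}(1-D(h))^m.
$$
The elements with $D(h)>\lambda/m$ contribute at most $e^{-\lambda}$ to the last average. The others must therefore have density at least $e^{-\lambda}$ in $H$.
\end{proof}

\section{From the stabilizer to a subspace}\label{sec:subspace}

We now replace the set found in Lemma \ref{lem:stab} by a subspace, losing only a constant factor in the lower bound on its size. This is what preserves the exponent $k$ in Theorem \ref{thm:main}. For a subspace $W\leq H$, write $F_W(z)=\E_{h\in W}F(z+h)$.

\begin{lemma}\label{lem:subspace}
Let $\lambda\geq2$ and $\e>0$, and suppose $B=\{h\in H:D(h)\leq\e\}$ has size at least $e^{-\lambda}|H|$. Then there is a subspace $W\leq H$ with $[H:W]\leq e^{\lambda+2}$ and
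$$
\E_\mu\big[F(1-F)+(F-F_W)^2\big]\leq p^2\lambda\e/8.
$$
\end{lemma}
\begin{proof}
Choose $W\leq H$ to maximize $|B\cap W|\,|W|^{-1/\lambda}$. Comparing $W$ with $H$ gives
$$
|W|^{1-1/\lambda}\geq|B\cap W|\,|W|^{-1/\lambda}\geq e^{-\lambda}|H|^{1-1/\lambda}.
$$
Hence $B\cap W\neq\emptyset$ and $[H:W]\leq e^{\lambda^2/(\lambda-1)}\leq e^{\lambda+2}$.

Let $\chi$ be a nontrivial character of $W$. Comparing $W$ with $\ker\chi$, which has index $p$ in $W$, gives $|B\cap\ker\chi|\leq p^{-1/\lambda}|B\cap W|$. So $\chi(h)\neq1$ for a proportion at least $1-p^{-1/\lambda}\geq1/(2\lambda)$ of the elements $h\in B\cap W$. For these elements, $|1-\chi(h)|\geq2\sin(\pi/p)\geq4/p$. Therefore
\begin{equation}\label{eq:gap}
\E_{h\in B\cap W}|1-\chi(h)|^2\geq\frac{8}{p^2\lambda}.
\end{equation}

Write $F=\sum_\chi F_\chi$, where $\chi$ ranges over all characters of $W$ and $F_\chi(z)=\E_{h\in W}\overline{\chi(h)}F(z+h)$. The trivial character contributes $F_W$. For $h\in W$ we have $F_\chi(z+h)=\chi(h)F_\chi(z)$, so the invariance of $\mu$ makes the $F_\chi$ orthogonal in $L^2(\mu)$. Averaging \eqref{eq:D} over $B\cap W$ and applying \eqref{eq:gap}, we get
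\begin{align*}
\e&\geq2\,\E_\mu F(1-F)+\sum_{\chi\neq1}\big(\E_\mu|F_\chi|^2\big)\,\E_{h\in B\cap W}|1-\chi(h)|^2\\
&\geq2\,\E_\mu F(1-F)+\frac{8}{p^2\lambda}\E_\mu(F-F_W)^2.
\end{align*}
Since $8/(p^2\lambda)\leq2$, the lemma follows.
\end{proof}

\section{Putting the steps together}\label{sec:sumup}

It remains to choose the parameters and to read off a quadratic factor from $W$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set
$$
m=\big\lceil4k^2p^2\delta^{-1}\log^2(1/\delta)\big\rceil,\qquad
\lambda=\log(8(m+1)^k),\qquad
\eta=\frac{(2m^K)^{-N}}{N+1}.
$$
As $\delta$ is small, $m\geq K$ and $2\leq\lambda\leq2k\log(1/\delta)$. It follows that $p^2\lambda^2/m\leq\delta$ and $\eta\leq1/m\leq\delta/8$.

Let $A\subseteq G$ have $\VC_2(A)\leq k$, and let $\Psi=(\psi_1,\ldots,\psi_t)$ be given by Lemma \ref{lem:weak} for $A$ and $\eta$. Write $\E(1_A|\Psi)=F\circ\Psi$, where $F:\Gamma\to[0,1]$ is taken to be $0$ off the image of $\Psi$. Put $R=\lceil2tN+2\log_p(1/\eta)\rceil$, so that $p^{tN-R/2}\leq\eta$. Both $t$ and $R$ are at most $\delta^{-O_{k,p}(1)}$. Let $Z$, $H$, and $\mu$ be as in Definition \ref{def:H}.

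\vspace{2mm}
\noindent{\bf The approximating set.}
By Lemma \ref{lem:count}, $\Lambda(F\circ\Psi)\leq N\eta$. Lemma \ref{lem:shatter} then gives
$$
\E_{z\sim\mu^K}\sigma(z)\leq((N+1)\eta)^{1/N}=\frac{1}{2m^K}.
$$
So we may apply Lemma \ref{lem:stab}, followed by Lemma \ref{lem:subspace} with $\e=\lambda/m$. We obtain $W\leq H$ with $[H:W]\leq8e^2(m+1)^k$ such that the $[0,1]$-valued function
$$
\Phi=F(1-F)+(F-F_W)^2=F(1-F_W)^2+(1-F)F_W^2
$$
has $\E_\mu\Phi\leq p^2\lambda^2/(8m)\leq\delta/8$. On a nonempty fibre $\Psi^{-1}(z)$, the set $A$ has density $F(z)$, so the mean of $(1_A-F_W\circ\Psi)^2$ there is $\Phi(z)$. Let
$$
Y=\{x\in G:F_W(\Psi(x))>1/2\}.
$$
We have $|1_A-F_W\circ\Psi|\geq1/2$ on $A\Delta Y$. Hence, by \eqref{eq:single},
$$
\frac{|A\Delta Y|}{|G|}\leq4\,\E(1_A-F_W\circ\Psi)^2=4\,\E_{x\in G}\Phi(\Psi(x))\leq4(\delta/8+\eta)\leq\delta.
$$

\vspace{2mm}
\noindent{\bf The factor.}
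By its definition, $Z$ has a basis of at most $t$ vectors $\zeta$, each with $\rk(M_\zeta)<R$. Since $Z=H^\perp\leq W^\perp$, we may extend this to a basis of $W^\perp$ by vectors $\xi^1,\ldots,\xi^{q_0}$, where $p^{q_0}=[H:W]$. Let $\calL_0$ be a basis for the span of the linear parts $r_1,\ldots,r_t$ of $\Psi$ together with the rows of these matrices $M_\zeta$. Let $\calQ_0=\{M_{\xi^1},\ldots,M_{\xi^{q_0}}\}$. The listed matrices are distinct, because $\xi^i-\xi^j\notin Z$ for $i\neq j$. Thus $\calB_0=(\calL_0,\calQ_0)$ is a quadratic factor of complexity $(\ell_0,q_0)$, where
\begin{equation}\label{eq:complexity}
\ell_0\leq t+t(R-1)\leq\delta^{-O_{k,p}(1)}\quad\text{and}\quad
p^{q_0}\leq8e^2(m+1)^k=O_{k,p}\big(\delta^{-k}\log^{2k}(1/\delta)\big).
\end{equation}
On an atom of $\calB_0$, the function $\xi\cdot\Psi$ is constant for each $\xi$ in our basis of $W^\perp$; for the vectors $\zeta$ this uses Observation \ref{ob:rows}. So $\Psi$ is constant modulo $W$ on the atom, and $F_W\circ\Psi$ is constant there. Hence $Y$ is a union of atoms of $\calB_0$.

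\vspace{2mm}
\noindent{\bf The rank.}
Let $d$ be the degree of $\rho$, with $\rho(x)\leq Cx^d$ for $x\geq1$. By \eqref{eq:complexity}, $q_0=O_{k,p}(\log(1/\delta))$, so $(C+1)^{q_0}$ and $d^{q_0}$ are both at most $\delta^{-O_{k,p,\rho}(1)}$. The quantity $s$ in Lemma \ref{lem:rank} is therefore at most $\delta^{-O_{k,p,\rho}(1)}$ if $d=1$, and at most $\exp_p(\delta^{-O_{k,p,\rho}(1)})$ if $d\geq2$. In particular, $n\geq\rho(s)$ once $n$ is large in terms of $p,k,\rho,\delta$. Lemma \ref{lem:rank} now gives a factor $\calB$ refining $\calB_0$, of complexity $(\ell,q)$ and rank at least $\rho(\ell+q)$, with $\ell\leq s$ and $q\leq q_0$. This factor satisfies $(1')$ and $(2')$, and $Y$ is a union of its atoms.
\end{proof}

We close with two remarks on what the argument requires.

\begin{remark}\label{rem:GT}
The inverse theorem enters only through the bound on $t$, and $m$, $\eta$, and the bound on $q_0$ do not depend on $t$. The original theorem of Green and Tao \cite{GT}, whose finite field case is written out for $p=5$ but works for every odd $p$, gives correlation $\exp(-\eta^{-O_p(1)})$ in Theorem \ref{thm:inverse}. With this input, $t$, $R$, and $\ell_0$ are at most $\exp_p(\delta^{-O_{k,p}(1)})$. The last paragraph of the proof then gives $\ell\leq\exp_p(\delta^{-O_{k,p,\rho}(1)})$ for every polynomial $\rho$, which still implies Theorem \ref{thm:ST}.
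\end{remark}

\begin{remark}
The factor $\calB_0$ does not depend on $\rho$. For an arbitrary growth function, the procedure in Lemma \ref{lem:rank} bounds $\ell$ by the $q_0$-fold iterate of $x\mapsto x+\rho(x)$, started at $\ell_0+q_0$. So the same proof gives the structure theorems of \cite{TW.structure,TW.quadratic} for all growth functions.
\end{remark}

\end{document}
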